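\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Failure of finite-mode KPZ hydrodynamics: the classical integrable Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
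\maketitle

\begin{abstract}
We prove that finitely many KPZ modes cannot describe the superdiffusive magnetization field of the Krajnik--Prosen spin chain at infinite temperature. In any scaling limit, the square of this field propagates with a continuum of velocities, and we bound their distribution from below by an explicit density.
\end{abstract}

\section{Introduction}\label{sec:intro}

We begin with the picture that hydrodynamics gives of a one dimensional system in equilibrium with $n$ conservation laws. For a centered random field $f(x,s)$, a test function $F\in C_c^\infty(\R\times(0,\infty))$ and $T\ge1$, put
\[
X_T(f;F):=T^{-3/2}\iint F(x/T,s/T)\,f(x,s)\,dx\,ds .
\]
For large $T$, the fluctuations of any local observable $f$ are expected to be a superposition of $n$ waves, which travel with the characteristic velocities $v_1,\dots,v_n$ of the linearized Euler equations. In particular,
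\begin{equation}\label{eq:FM}
\lim_{T\to\infty}\Var X_T\Big(f;\ \prod_{i=1}^n(\p_s+v_i\p_x)G\Big)=0
\quad\text{for every test function }G. \tag{FM}
\end{equation}
Nonlinear fluctuating hydrodynamics \cite{Sp} refines this picture. Generically each wave broadens like $s^{2/3}$ and is governed on that scale by its own copy of the stationary Kardar--Parisi--Zhang (KPZ) fixed point.

Integrable spin chains with rotational symmetry have infinitely many conservation laws. Nevertheless, at zero magnetization their spin correlation is observed to spread like $t^{2/3}$ and to match the KPZ two-point function \cite{LZP,KP}. A single KPZ mode is ruled out by symmetry \cite{KIP}. De Nardis, Gopalakrishnan and Vasseur \cite{DGV} therefore proposed that at long wavelengths the magnetization is the sum of two KPZ modes of opposite chirality. Simulations of a classical chain \cite{KSIP} and an experiment on a quantum chain \cite{Ro} found a kurtosis below the value given by this theory. On the other hand, all two-point quantities tested in \cite{TT} agree with KPZ. Krajnik, Schmidt, Ilievski and Prosen \cite{KSIP} ask whether a reduction to finitely many modes exists at all. Takeuchi et al.\ \cite{TT} state as an open question whether the theory can be made consistent, for instance by adding modes (see also \cite{GV2}).

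We show that no finite number of modes suffices for the classical chain simulated in \cite{KSIP,TT}. This chain is the integrable discretization of the Heisenberg magnet due to Krajnik and Prosen \cite{KP}. Fix $\tau>0$. For unit vectors $S_1,S_2\in\R^3$ let $\varrho:=(1+S_1\cdot S_2)/2$ and
\[
\Phi_\tau(S_1,S_2):=\frac{\big(\varrho S_1+\tau^2S_2+\tau S_1\times S_2,\ \varrho S_2+\tau^2S_1+\tau S_2\times S_1\big)}{\varrho+\tau^2}.
\]
The spins $S_j(0)$, $j\in\Z$, are independent and uniformly distributed on the unit sphere. They evolve by the deterministic rule
\begin{equation}\label{eq:circuit}
\big(S_j(t+1),S_{j+1}(t+1)\big)=\Phi_\tau\big(S_j(t),S_{j+1}(t)\big),\qquad j\equiv t\pmod 2,
\end{equation}
which preserves their joint law. Write $[u]:=2\lfloor u/2\rfloor$. For an integer $\ell\ge1$, the {\em block magnetization} in KPZ scaling and its {\em intensity} are
\[
m_\ell(x,s):=\ell^{-1/2}\sum_{j=0}^{\ell-1}S^z_{[\ell x]+j}\big([\ell^{3/2}s]\big),
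\qquad q_\ell:=m_\ell^2-\tfrac13 .
\]
Finally, for $\zeta=\xi+iy$ in the upper half plane $\HH$ and $v\in\R$, set
\begin{equation}\label{eq:kappa}
\kappa(\zeta):=-\frac{8y^2}{9|\zeta|^4}\Big(1-\big(1+\tfrac43|\zeta|^2\big)e^{-\frac43|\zeta|^2}\Big),
\qquad
\sigma(v):=\frac{3}{32\pi\tau}\int_0^\infty\kappa\Big(\frac v{4\tau}+iy\Big)^2dy .
\end{equation}
Then $\kappa\in L^2(\HH)$, and $\sigma(v)>0$ for every $v\in\R$.

\begin{Th}\label{th:main}
For every real $F\in C_c^\infty(\R\times(0,\infty))$,
\begin{equation}\label{eq:main}
\liminf_{\ell,T\to\infty}\ \Var X_T(q_\ell;F)\ \ge\ \int_\R\sigma(v)\int_\R\Big(\int_0^\infty F(x+vs,s)\,ds\Big)^2dx\,dv ,
\end{equation}
where $\ell$ and $T$ tend to infinity with no relation between them. The right hand side is positive unless $F=0$.
\end{Th}

Since $\ell$ may be sent to infinity first, the bound passes to the KPZ scaling limit. Let $\mathcal D$ be the directed landscape \cite{DOV} and $B$ an independent two-sided Brownian motion of variance $2$. The {\em stationary KPZ fixed point} \cite{MQR,NQR} is
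\begin{equation}\label{eq:KPZ}
\h(x,0):=B(x),\qquad \h(x,s):=\max_{z\in\R}\big(B(z)+\mathcal D(z,0;x,s)\big),\quad s>0.
\end{equation}

\begin{Coro}\label{coro:main}
Suppose that along some sequence $\ell\to\infty$ the finite dimensional distributions of $m_\ell$ converge to those of a field $m$.
\begin{itemize}
\item[(i)] As $T\to\infty$, the field $q=m^2-\frac13$ obeys the lower bound \eqref{eq:main}. Hence it violates \eqref{eq:FM} for every $n$ and all $v_1,\dots,v_n$.
\item[(ii)] There are no $n\ge1$, $c_i,v_i\in\R$ and $b_i\ge0$ for which $m$ has the law of
\begin{equation}\label{eq:modes}
\sum_{i=1}^nc_i\big(\h_i(x+1-v_is,b_is)-\h_i(x-v_is,b_is)\big),
\end{equation}
where $\h_1,\dots,\h_n$ are independent stationary KPZ fixed points.
\end{itemize}
\end{Coro}

The two-mode theory is the case $n=2$, $c_2=-c_1$, $b_1=b_2$, $v_1=v_2=0$ of \eqref{eq:modes}. Item (i) also excludes coupled modes, since it only tests property \eqref{eq:FM}.

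\begin{Rem}
\begin{itemize}
\item[(i)] Polar coordinates give $\int\sigma\,dv=1/27$, while $\int\Cov(q(0,0),q(x,0))\,dx=4/27$. Thus the continuum of velocities carries at least one quarter of the static fluctuations of the intensity.
\item[(ii)] The variance in \eqref{eq:main} is an integral of the four-point function of the single component $S^z$. For the limit field it is understood as the corresponding integral of the covariance of $q$.
\item[(iii)] We do not prove equality in \eqref{eq:main}. We also do not decide whether the two-point function of $m$ is that of KPZ, and we do not treat quantum chains.
\end{itemize}
\end{Rem}

\noindent{\em Method of proof:} The existence of many conserved quantities is not enough. In time $T\ell^{3/2}$ they could travel a distance $T\ell^{3/2}$ and leave the window of width $T\ell$ seen by the scaling limit. To show that they stay in the window, and to follow them there, we use four ingredients.

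\medskip

(1) Cuts: The dynamics reorders a product of random Lax matrices, and a point of space-time corresponds to a place where a reordered product is cut in two. Inserting auxiliary spins yields many further cuts. The transfer matrix between any two cuts is a rational function of the spectral parameter, so the logarithm of its norm is subharmonic away from the poles.

\medskip

(2) Rigidity: Subharmonicity for all translates of a cut forces the signed distance between two cuts to be close to a solution of $\Delta f=2y^{-2}f$. Bounded solutions vanish to second order on the real axis.

\medskip

(3) Descent through the scales: At spectral scale $R$, the effect of $t$ time steps can be imitated by $O(tR^3)$ auxiliary spins with an error $O(\sqrt{tR^3})$. Since $2>3/2$, the errors from large scales are damped by (2) before they reach the scale $\ell^{-1/2}$.

\medskip

(4) Local reduction to independent spins: Near a given spectral value, a displacement in a non-characteristic direction can be imitated by auxiliary spins that are all added, or all removed. This gives the exact limiting covariance of $q_\ell$ with a continuum of normal modes. Theorem \ref{th:main} then follows from the Cauchy--Schwarz inequality.

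\medskip

\noindent{\em Additional comments:} The parameter $\zeta$ labels solitons of width of order $\ell$, and $4\tau\re\zeta$ is their effective velocity in KPZ units. The right hand side of \eqref{eq:main} has the form that generalized hydrodynamics predicts for Euler scale correlations \cite{DS}. No hydrodynamic assumption enters the proof.

\medskip

\noindent{\em Related work:} Slow giant solitons were identified as the source of superdiffusion in \cite{GV1,DGIV}. A recent heuristic theory with a continuum of ever slower species is given in \cite{KUD}. For the quantum chain, the exponent $3/2$ of the second moment of the spin correlation is derived microscopically in \cite{Ta}, by means of transfer matrices with auxiliary spins. That paper also reports other recent derivations of the exponent, which we know only through its account. Our projection onto conserved quantities follows Mazur \cite{Ma} and Doyon \cite{Do}, and the quantities we project on are classical relatives of the quasilocal charges of \cite{IMP}. For the Toda lattice, equilibrium fluctuations are treated rigorously in \cite{AN}. The subharmonicity of logarithmic norms of transfer matrices is a classical tool \cite{CS}, and passing an auxiliary spin through the chain is a Darboux transformation.

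\medskip

\noindent{\em Organization of the paper:} Section \ref{sec:setup} introduces cuts and their basic estimates. Sections \ref{sec:rigidity}, \ref{sec:time} and \ref{sec:modes} carry out steps (2), (3) and (4). Section \ref{sec:proof} concludes the proofs. The Appendix contains the equal time computations and the verification of \eqref{eq:FM} for the square of \eqref{eq:modes}.

\section{Setup}\label{sec:setup}

Throughout, $\|\cdot\|_p$ is the $L^p$ norm of a random variable, $y$ is the imaginary part of the complex variable in use, and $d\zeta$ is area measure. We put
\[
D_R:=\{|\lambda|<R\},\qquad D_R^+:=D_R\cap\HH,\qquad \LL:=\Delta-2y^{-2}.
\]
Constants may depend on $\tau$.

\medskip

\noindent{\em Lax matrices:} For $a\in\HH$ write $-1/a=\alpha+i\beta$, so that $\beta>0$. For a unit vector $S$ define
\[
L_a(S;\lambda):=1+\lambda(\alpha-i\beta\,S\cdot\bs),
\]
where $\bs$ is the vector of Pauli matrices. On the eigenspaces $S\cdot\bs=1$ and $S\cdot\bs=-1$, this matrix has the eigenvalues $1-\lambda/\bar a$ and $1-\lambda/a$, respectively. Whenever norms are taken, we rescale it by a positive factor so that $|\det L_a|=1$. For $\psi\in\C^2\setminus\{0\}$ let $n(\psi):=\langle\psi,\bs\psi\rangle/|\psi|^2$, a unit vector in $\R^3$. Then, for $\lambda\in\HH\setminus\{a\}$,
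\begin{equation}\label{eq:step}
\frac{|L_a(S;\lambda)\psi|^2}{|\psi|^2}=\cosh G_a+\big(S\cdot n(\psi)\big)\sinh G_a,
\qquad G_a(\lambda):=\log\Big|\frac{\lambda-\bar a}{\lambda-a}\Big| .
\end{equation}
If $S$ is uniform, then $S\cdot n(\psi)$ is uniform on $[-1,1]$. Hence the law of $\log(|L_a\psi|/|\psi|)$ does not depend on $\psi$, and its mean is
\[
\gamma_a(\lambda):=\tfrac12\big(G_a\coth G_a-1\big).
\]
Both $G_a(\lambda)$ and $\gamma_a(\lambda)$ are symmetric in $(a,\lambda)$ and invariant under simultaneous dilations. They satisfy $0<2\gamma_a\le G_a\le\log(1+2y/|\lambda-a|)$.

Let $z:=\coth G_a=1+|\lambda-a|^2/(2y\im a)$. On functions of $z$, the operator $y^2\Delta$ acts as $\p_z(z^2-1)\p_z$. The function $2\gamma_a=z\operatorname{arcoth}z-1$ is the Legendre function $Q_1(z)$. Taking the logarithmic pole into account, we get
\begin{equation}\label{eq:green}
\LL\gamma_a=-\pi\delta_a .
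\end{equation}

\begin{Lem}\label{lem:barrier}
\begin{itemize}
\item[(i)] If $\LL f=0$ and $|f|\le1$ on $D_1^+$, then $|f(\lambda)|\le4|\lambda|^2$.
\item[(ii)] Let $f$ be bounded on $\HH$. Assume that $\mu:=-\LL f/\pi$ is either a bounded function with bounded support, or a finite measure with compact support in $\HH$. Then $f=\int\gamma_a\,d\mu(a)$ almost everywhere.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:barrier}]
(i) Write $\lambda=\xi+iy$ and let $w:=\xi^4-2y^4+4y^2$. Then $\LL w=12\xi^2-2\xi^4/y^2-20y^2\le0$. Moreover $0\le w\le4|\lambda|^2$ on $D_1^+$, and $w\ge1$ on the unit circle. As $\LL y^{-1}=0$, the maximum principle gives $|f|\le w+\varepsilon/y$ for every $\varepsilon>0$.

(ii) By \eqref{eq:green}, the difference of the two sides is annihilated by $\LL$. In particular it is smooth. It is bounded by the above bound on $\gamma_a$, used with $a$ and $\lambda$ interchanged. Applying (i) on $D_R^+$ and letting $R\to\infty$ shows that it vanishes.
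\end{proof}

\noindent{\em Words and cuts:} A {\em letter} is a pair $(a,S)$, consisting of a parameter and a spin. The following refactorization is well known. For equal $\beta$ it is the Lax relation of \cite{KP}.

\begin{Lem}\label{lem:swap}
For $a_1,a_2\in\HH$ there is a map $(S_1,S_2)\mapsto(S_1',S_2')$ that preserves the uniform measure on pairs of unit vectors and satisfies, for all $\lambda$,
\begin{equation}\label{eq:swap}
L_{a_2}(S_2;\lambda)L_{a_1}(S_1;\lambda)=L_{a_1}(S_1';\lambda)L_{a_2}(S_2';\lambda).
\end{equation}
Let $a_\pm:=-1/(\pm\tau+i)$. For $(a_1,a_2)=(a_-,a_+)$ one has $(S_2',S_1')=\Phi_\tau(S_1,S_2)$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:swap}]
Put $W_j:=\beta_jS_j$, $\Sigma:=W_1+W_2$ and $\delta:=\alpha_2-\alpha_1$. Comparing coefficients, \eqref{eq:swap} amounts to
\[
W_1'+W_2'=\Sigma,\qquad W_1'\cdot W_2'=W_1\cdot W_2,\qquad \delta W_1+\Sigma\times W_1=\delta W_1'-\Sigma\times W_1' .
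\]
These equations hold if both spins are rotated about $\Sigma$ by the angle $2\arg(\delta+i|\Sigma|)$, and are left fixed when $\Sigma=0$. This map commutes with $SO(3)$ and preserves each of its orbits. Hence it preserves the uniform measure. For $\beta_1=\beta_2=1$ and $\delta=2\tau$ we have $|\Sigma|^2=4\varrho$, and Rodrigues' formula gives $\Phi_\tau$.
\end{proof}

A {\em word} is a finite sequence of letters, written from left to right, with deterministic parameters and independent uniform spins. A {\em swap} replaces adjacent letters $(a_1,S_1),(a_2,S_2)$ by $(a_2,S_2'),(a_1,S_1')$. After any deterministic sequence of swaps, the spins are again independent and uniform, and the product $M:=L_N\cdots L_1$ of all Lax matrices is unchanged.

A {\em cut} $P$ consists of such a sequence of swaps and a position $k$ in the resulting word. We put $F_P:=L_k\cdots L_1$. Further swaps on either side of the position do not change $F_P$, and we identify the corresponding cuts. Two cuts are {\em nested} if they are positions in one and the same rearranged word.

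Let $e,e^*$ be uniform unit vectors in $\C^2$, independent of each other and of the word. Set $\psi_P:=F_Pe$ and $\chi_P:=F_PM^{-1}e^*$. For any two cuts define the functions of $\lambda$
\[
Z(P,P'):=\log\frac{|\psi_{P'}|}{|\psi_P|},\qquad
Z^*(P,P'):=\log\frac{|\chi_{P}|}{|\chi_{P'}|},\qquad
d(P,P'):=\log\|F_{P'}F_P^{-1}\| ,
\]
and let $\bar Z:=\E Z$. The quantity $Z$ is additive. Since all determinants have modulus one, $d$ is a pseudo-metric on cuts and $|Z|\le d$.

\begin{Lem}\label{lem:cuts}
Let $\lambda\in\HH$ be different from all parameters, and let $p<\infty$.
\begin{itemize}
\item[(i)] Let $P,P'$ be nested, with $P$ on the left, and let $a_j$ be the parameters between them. Then $\E Z=\E Z^*=\sum\gamma_{a_j}$ and $\|Z-\bar Z\|_p\le C_p(\sum G_{a_j}^2)^{1/2}$. Moreover, $Z$ is independent of the spins to the left of $P$, and $Z^*$ is independent of the spins to the right of $P'$.
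\item[(ii)] For any two cuts, $\big\|d-|Z|\big\|_p+\|Z-Z^*\|_p\le C_p$.
\item[(iii)] Adding letters at the two ends of the word does not change $F_{P'}F_P^{-1}$. It changes $Z(P,P')$ by at most $C_p$ in $L^p$.
\end{itemize}
The constant $C_p$ depends only on $p$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:cuts}]
(i) By \eqref{eq:step}, each increment of $\log|\psi|$ along the word is independent of $e$ and of the earlier spins. It has mean $\gamma_{a_j}$ and is bounded by $G_{a_j}/2$. Hoeffding's inequality gives the moment bound. The same applies to $\log|\chi|$, read from right to left.

(ii) The Wronskian $W:=|\psi_P\wedge\chi_P|$ does not depend on $P$. The vector $\psi_P$ depends only on $e$ and the letters to the left of $P$, while $\chi_P$ depends only on $e^*$ and the letters to the right. Their directions are thus independent, and they are uniform by rotation invariance. Hence, with $\epsilon_P:=\log(|\psi_P||\chi_P|/W)$, the variable $e^{-2\epsilon_P}$ is uniform on $[0,1]$. We have $Z^*=Z+\epsilon_P-\epsilon_{P'}$. The matrix $F_{P'}F_P^{-1}$ maps $\psi_P,\chi_P$ to $\psi_{P'},\chi_{P'}$, and so
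\[
e^{d}\le\frac{|\psi_{P'}||\chi_P|+|\chi_{P'}||\psi_P|}{W}=e^{Z+\epsilon_P}+e^{-Z+\epsilon_{P'}} .
\]
Therefore $0\le d-|Z|\le\epsilon_P+\epsilon_{P'}+\log2$.

(iii) Letters added on the right do not affect $F_P$. Letters added on the left multiply all $F_P$ on the right by a common matrix. In effect they replace $e$ by a vector whose direction is again uniform and independent of the old spins. For any unit vector $e'$ with this property, $0\le\log\|F_P\|-\log|F_Pe'|\le-\log|\langle e',u\rangle|$, where $u$ is a most expanded unit vector of $F_P$. The right hand side has a fixed law with finite moments.
\end{proof}

Call a pair $P,P'$ {\em regular} on an open set $U\subset\HH$ if $F_{P'}F_P^{-1}$ is a product of Lax matrices and their inverses whose parameters lie outside $\overline U$. Then $d(P,P')$ is continuous and subharmonic on $U$. If $U=D_R^+$, it is subharmonic on the full disk $D_R$. It is also invariant under $\lambda\mapsto\bar\lambda$, because $\sigma_2\overline{L_a(S;\lambda)}\sigma_2=L_a(S;\bar\lambda)$.

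\medskip

\noindent{\em Auxiliary letters:} Let $P$ be a cut and $\ba$ a finite list of parameters. To define $P+\ba$, add new letters with these parameters at the right end of the word, swap them leftwards until they reach $P$, and move the position past them. To define $P-\ba$, add them at the left end, swap them rightwards until they reach $P$, and move the position back past them. In both cases the new cut is nested with $P$. The first operation leaves the letters to the left of $P$ untouched, and the second those to the right. The bounded errors from Lemma \ref{lem:cuts} (iii) are absorbed in our estimates without further mention.

\begin{Lem}\label{lem:sampling}
Let $U\subset\HH$ be bounded and open, and let $c>0$. Let $\mu$ be a signed measure on $\HH$, of total variation $|\mu|<\infty$, supported at distance at least $c$ from $U$. For every cut $P$ and every $R>0$ there are lists $\ba,\bb$ in $R\supp\mu$ such that $P':=P+\ba-\bb$ satisfies
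\[
\Big\|\int_U\Big|Z(P,P';R\zeta)-\int\gamma_a(\zeta)\,d\mu(a)\Big|\,d\zeta\Big\|_4\le C_{U,c}\,(1+|\mu|)^{1/2}.
\]
The list $\bb$ is empty if $\mu\ge0$, and $\ba$ is empty if $\mu\le0$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:sampling}]
By dilation invariance let $R=1$. The positive and negative parts of $\mu$ can be treated one after the other, so let $\mu\ge0$. The functions $G_a$ and $\gamma_a$, $a\in\supp\mu$, are uniformly bounded on $U$. Draw $\lfloor|\mu|\rfloor$ independent points $a_j$ with law $\mu/|\mu|$. The expected $L^1(U)$ norm of $\sum\gamma_{a_j}-\int\gamma_a\,d\mu$ is at most $C(1+|\mu|)^{1/2}$. Fix a realization $\ba$ obeying this bound, and apply Lemma \ref{lem:cuts} (i) and Minkowski's inequality.
\end{proof}

\noindent{\em The chain:} Take as word the spins at time $0$ on a long interval, with parameter $a_-$ at even sites and $a_+$ at odd sites. By Lemma \ref{lem:swap}, each gate in \eqref{eq:circuit} is a swap. The parameters $a_-$ move to the right and the parameters $a_+$ to the left, with unit speed.

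Let $x$ and $t\ge0$ be even. The cut $(x,t)$ is obtained by performing the gates in the backward light cone of the bond $(x-1,x)$ at time $t$, and then cutting at that bond. We always take the word long enough to contain the cones in use. Any other gates before time $t$ can be performed afterwards, and none of them crosses this bond. So cuts with equal $t$ are nested, and the letters between them carry the spins $S_j(t)$. Also, $(x,t)$ is nested with $(x-t,0)$, since no gate of the cone crosses the latter bond.

It follows that two such cuts are regular on every set whose closure avoids $a_\pm$. If $P$ is displaced from $O$ by $(x,t)$, counting parameters gives
\begin{equation}\label{eq:mean}
\bar Z(O,P)=\tfrac{x+t}2\,\gamma_{a_+}+\tfrac{x-t}2\,\gamma_{a_-}.
\end{equation}
Since $\tanh G_{a_\pm}=2y/(|1\pm\tau\lambda|^2+|\lambda|^2)$, the functions $\gamma_{a_\pm}$ are real analytic in $|\lambda|<|a_\pm|$, and
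\begin{equation}\label{eq:expansion}
G_{a_\pm}=2y+O(|\lambda|^2),\qquad
\gamma_{a_\pm}=\tfrac23y^2\big(1\mp4\tau\re\lambda+O(|\lambda|^2)\big).
\end{equation}

\section{Rigidity of the distance between two cuts}\label{sec:rigidity}

In this section we show that, for a regular pair of cuts, $Z$ is close to a solution of $\LL f=0$. The error is small compared with the distance between the cuts, however many letters are needed to pass from one to the other. The underlying statement is deterministic.

\begin{Lem}\label{lem:rigidity}
Let $U\subset\HH$ be bounded and open, let $g>0$ be a bounded solution of $\LL g=0$ on $U$, and let $\eta>0$. There are $\eta'>0$ and a finite set $\Theta\subset\mathbb Q$ containing $0$ with the following property. Let $Z\in L^1(U)$, and let $u_\theta\ge0$, $\theta\in\Theta$, be subharmonic functions on $U$ with
\[
u_0\le1,\qquad \big\|u_\theta-|Z+\theta g|\big\|_{L^1(U)}\le\eta'\quad(\theta\in\Theta).
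\]
Then there is a solution of $\LL f=0$ on $U$ with $|f|\le1$ and
\[
\|Z-f\|_{L^1(U)}+\big\|u_0-|f|\big\|_{L^1(U)}\le\eta .
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:rigidity}]
Otherwise there are counterexamples $Z_k,u_{k,\theta}$ with $\eta'=1/k$ and with sets $\Theta$ increasing to $\mathbb Q$. For each $\theta$, the functions $u_{k,\theta}$ are bounded in $L^1(U)$. A sequence of subharmonic functions that is bounded in $L^1$ has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function \cite[Theorem 4.1.9]{Ho}. Passing to a diagonal subsequence, we may assume that for every $\theta\in\mathbb Q$ we have $|Z_k+\theta g|\to u_\theta$ almost everywhere, with $u_\theta$ subharmonic.

Since $2gZ_k=|Z_k+g|^2-|Z_k|^2-g^2$, the functions $Z_k$ converge almost everywhere to some $f$. We have $|f+\theta g|=u_\theta$ and $|f|\le1$. As $(|Z_k|-1)_+\to0$ in $L^1(U)$, the convergence $Z_k\to f$ also holds in $L^1(U)$. To reach a contradiction it remains to show that $\LL f=0$.

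On a disk with closure in $U$ we have $|f|<\theta g$ for some rational $\theta$. Both $\theta g+f$ and $\theta g-f$ are subharmonic there, so $|\Delta f|\le\theta\Delta g$ in the sense of distributions. Thus $\Delta f$ is locally bounded, and $f$ has a continuous representative. For every $\theta\in\mathbb Q$, the subharmonicity of $|f+\theta g|$ now gives
\[
\Delta f\ge-2\theta g/y^2\ \text{ a.e.\ on }\{f>-\theta g\},\qquad
\Delta f\le-2\theta g/y^2\ \text{ a.e.\ on }\{f<-\theta g\},
\]
since both sets are open. At almost every point we may let $-\theta$ tend to $f/g$ from either side. This yields $\Delta f=2f/y^2$.
\end{proof}

\begin{Prop}\label{prop:rigidity}
Let $U\subset\HH$ be bounded and open, and let $\eta>0$. There is a constant $C$ such that the following holds for all $R>0$, $A\ge1$ and all pairs of cuts $P,P'$ regular on $RU$. Outside an event of probability $CA^{-8}$, if $d(P,P')\le A$ on $RU$, then there is a solution of $\LL f=0$ on $U$ with $|f|\le A$ and
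\[
\int_U\big|Z(P,P';R\zeta)-f(\zeta)\big|\,d\zeta+\int_U\big|d(P,P';R\zeta)-|f(\zeta)|\big|\,d\zeta\le\eta A .
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:rigidity}]
Fix $b\in\HH\setminus\overline U$, put $g:=\gamma_b$, and take $\Theta,\eta'$ from Lemma \ref{lem:rigidity}. For $\theta\in\Theta$ let $P'_\theta:=P'\pm\bb_\theta$. Here the sign is that of $\theta$, and $\bb_\theta$ consists of $\lfloor|\theta|A\rfloor$ copies of $Rb$. The pair $P,P'_\theta$ is regular on $RU$. By Lemma \ref{lem:cuts}, uniformly in $\zeta\in U$,
\[
\Big\|d(P,P'_\theta;R\zeta)-\big|Z(P,P';R\zeta)+\theta Ag(\zeta)\big|\Big\|_{16}\le C\sqrt A .
\]
Apply the inequalities of Minkowski and Markov. Outside an event of probability $CA^{-8}$, these differences have $L^1(U)$ norm at most $\eta'A$ for all $\theta\in\Theta$. Now divide by $A$ and use Lemma \ref{lem:rigidity}.
\end{proof}

\begin{Coro}\label{coro:decay}
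There are constants $\vartheta\in(0,1/4)$ and $C$ such that every pair of cuts regular on $D_R^+$ satisfies
\[
\Big\|\sup_{D_{\vartheta R}}d\Big\|_4\le\vartheta^{7/4}\Big\|\sup_{D_R}d\Big\|_4+C .
\]
\end{Coro}

\begin{proof}[Proof of Corollary \ref{coro:decay}]
Choose $\vartheta$ with $130\,\vartheta^2\le\vartheta^{7/4}$. Apply Proposition \ref{prop:rigidity} with $U=D_1^+$, $\eta=\vartheta^4$ and $A=2^j$, $j\ge1$, and let $\mathcal B_j$ be the exceptional event. Suppose that $\sup_{D_R}d\le A$ and that $\mathcal B_j$ does not occur. By Lemma \ref{lem:barrier} (i), $|f|\le16\vartheta^2A$ on $D_{2\vartheta}^+$. Subharmonicity and the symmetry of $d$ then give
\[
\sup_{D_{\vartheta R}}d\le\frac2{\pi\vartheta^2}\int_{D^+_{2\vartheta}}d(R\zeta)\,d\zeta\le65\,\vartheta^2A .
\]
Taking the least admissible $j$, we find that in all cases
\[
\sup_{D_{\vartheta R}}d\le130\,\vartheta^2\sup_{D_R}d+1+\sum_{j\ge1}2^j\mathbf 1_{\mathcal B_j}.
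\]
The last sum has $L^4$ norm at most $C\sum_j2^{j}2^{-2j}$.
\end{proof}

\section{Fluctuations in the time direction}\label{sec:time}

From now on $r:=\ell^{-1/2}$. Consider two cuts of the chain separated by a time $T\ell^{3/2}$. At $\lambda=r\zeta$, Lemma \ref{lem:cuts} only bounds the fluctuations of $Z$ by $C\sqrt T\,\ell^{1/4}$. The next result removes the factor $\ell^{1/4}$.

\begin{Prop}\label{prop:apriori}
For every $K\ge1$ there is a constant $C$ with the following property. Let $\ell\ge C$ and $T\ge1$. Let $O=(0,0)$ and $P=(x,t)$ with $|x|\le KT\ell$ and $0\le t\le KT\ell^{3/2}$. Then
\[
\Big\|\int_{D_K^+}\big|(Z-\bar Z)(O,P;r\zeta)\big|\,d\zeta\Big\|_4\le C\sqrt T .
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
The cuts $(0,0)$ and $(x,0)$ are nested, and $G_{a_\pm}(r\zeta)=O(r)$. So Lemma \ref{lem:cuts} (i) handles the displacement in space, and we may assume $x=0$. Then $\bar Z(O,P)=tJ$ with $J:=(\gamma_{a_+}-\gamma_{a_-})/2$. Put $\rho:=|a_\pm|/2$. On $D_\rho^+$ we have $\LL J=0$ and, by \eqref{eq:expansion}, $J=O(|\lambda|^3)$ and $\nabla J=O(|\lambda|^2)$.

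Choose radii $R_k=\vartheta^kR_0$, $0\le k\le k_*$, with $R_{k_*}=Kr$ and $\vartheta\rho/4<R_0\le\rho/4$. Set $N_k:=1+tR_k^3$, and write $\langle\cdot\rangle_k$ for the average over $D^+_{3R_k/2}$.

Let $\omega$ be a smooth function that equals $1$ on $D_2$ and vanishes outside $D_3$. The function $\LL\big(\omega(\cdot/R_k)\,tJ\big)$ is supported in $2R_k\le|\lambda|\le3R_k$ and bounded by $CtR_k$. Hence its $L^1$ norm is at most $CN_k$. By Lemma \ref{lem:barrier} (ii) and Lemma \ref{lem:sampling} there is a cut $P_k=O+\ba_k-\bb_k$, with all auxiliary parameters of modulus at least $2R_k$, such that
\begin{equation}\label{eq:Pk}
\big\|\big\langle|Z(O,P_k)-tJ|\big\rangle_k\big\|_4\le C\sqrt{N_k}.
\end{equation}
The cut $(-t,0)$ is nested with both $O$ and $P$, at a distance of $t$ letters from each. Since $t\le CN_0$, Lemma \ref{lem:cuts} (i) shows that \eqref{eq:Pk} with $k=0$ also holds for $P$ in place of $P_0$.

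Subtract these estimates from each other and pass from $|Z|$ to $d$ by Lemma \ref{lem:cuts} (ii). This gives $\|\langle d(P_0,P)\rangle_0\|_4\le C\sqrt{N_0}$ and $\|\langle d(P_k,P_{k+1})\rangle_{k+1}\|_4\le C\sqrt{N_k}$. Each pair is regular on the half disk over which we average. By subharmonicity,
\[
\Big\|\sup_{D_{R_0}}d(P_0,P)\Big\|_4\le C\sqrt{N_0},\qquad
\Big\|\sup_{D_{R_{k+1}}}d(P_k,P_{k+1})\Big\|_4\le C\sqrt{N_k}.
\]
Let $w_k:=N_k^{-1/2}\|\sup_{D_{R_k}}d(P_k,P)\|_4$. Apply the triangle inequality and Corollary \ref{coro:decay} for the pair $P_k,P$. Since $N_k\le\vartheta^{-3}N_{k+1}$, we obtain
\[
w_0\le C,\qquad w_{k+1}\le\vartheta^{1/4}w_k+C .
\]
So $w_k$ is bounded independently of $k$. Finally $N_{k_*}\le CT$ and $|Z(P_{k_*},P)|\le d(P_{k_*},P)$. Together with \eqref{eq:Pk} for $k=k_*$, this proves the claim.
\end{proof}

\section{Normal modes and their propagation}\label{sec:modes}

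For a real function $\varphi\in C_c^\infty(\HH)$ and two cuts, define
\[
\nu(P,P';\varphi):=\int_\HH Z(P,P';r\zeta)\,\LL\varphi(\zeta)\,d\zeta .
\]
For cuts of the chain and large $\ell$, this variable is centered, by \eqref{eq:mean} and \eqref{eq:green}.

All limits below are taken along an arbitrary sequence with $\ell\to\infty$ and $T\to\infty$. The cut {\em at the macroscopic point} $(x,s)$ is the cut $([T\ell x],[T\ell^{3/2}s])$. For a bounded interval $I$, let $\nu(I,s;\varphi)$ be $\nu$ evaluated between the cuts at the left and right endpoints of $I\times\{s\}$. Put
\[
q(I,s):=\int_{TI}q_\ell(x,Ts)\,dx,\qquad v(\zeta):=4\tau\re\zeta .
\]
By stationarity, the word may be taken at any even time that does not exceed the times of the cuts considered. By Lemma \ref{lem:cuts} (iii), this choice changes $\nu$ only by $O(1)$ in $L^p$.

At equal times, the covariance of $q_\ell$ is bounded and vanishes at distances larger than $3$. Hence, for $g\in L^2(\R)$,
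\begin{equation}\label{eq:qbound}
\Var\Big(T^{-1/2}\int g(x/T)\,q_\ell(x,Ts)\,dx\Big)\le C\|g\|_{L^2}^2 .
\end{equation}
The following equal time statements are proved in the Appendix.

\begin{Lem}\label{lem:static}
\begin{itemize}
\item[(i)] For finitely many disjoint intervals $I_k$,
\[
T^{-1}\Var\sum_k\nu(I_k,s;\varphi_k)\to\frac{8\pi}3\sum_k|I_k|\,\|\varphi_k\|_{L^2}^2 .
\]
\item[(ii)] If the closure of $J$ lies in the interior of $I$, then
\[
T^{-1}\Cov\big(\nu(I,s;\varphi),q(J,s)\big)\to|J|\int\varphi\kappa\,d\zeta .
\]
\end{itemize}
\end{Lem}

We now compare different times.

\begin{Prop}\label{prop:locality}
Let $O$ and $P$ be the cuts at the macroscopic points $(z,s)$ and $(x,s')$, where $s'\ge s$. Let $\mathcal F_-$ and $\mathcal F_+$ be generated by the spins at the time of $O$ that lie to the left and to the right of $O$, respectively.
\begin{itemize}
\item[(i)] If $z<x-v(\zeta)(s'-s)$ on $\supp\varphi$, then $\|\E[\nu(O,P;\varphi)\,|\,\mathcal F_-]\|_2=o(\sqrt T)$.
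\item[(ii)] If $z>x-v(\zeta)(s'-s)$ on $\supp\varphi$, then $\|\E[\nu(O,P;\varphi)\,|\,\mathcal F_+]\|_2=o(\sqrt T)$.
\end{itemize}
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:locality}]
(i) Take the word at the time of $O$, and let $f(\zeta):=\bar Z(O,P;r\zeta)/T$. On any compact subset of $\HH$ we have $\LL f=0$ for large $\ell$. By \eqref{eq:mean} and \eqref{eq:expansion},
\[
f(\zeta)\to\tfrac23y^2\big(x-z-v(\zeta)(s'-s)\big)
\]
locally uniformly.

Fix $\zeta_0\in\supp\varphi$. There are a closed disk $D\subset\HH$ centered at $\zeta_0$ and constants $c_1,c_2>0$ such that eventually $c_1\le f\le c_2$ on $D$. Choose $\varepsilon>0$ with $\varepsilon\gamma_{\zeta_0}<c_1$ on $\p D$. Write $U_j:=\{|\zeta-\zeta_0|<j\delta\}$, and choose $\delta>0$ so small that $U_3\subset D$ and $\varepsilon\gamma_{\zeta_0}>c_2$ on $U_3$. By a partition of unity it suffices to treat $\varphi$ supported in $U_1$.

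Let $f_*:=\min(f,\varepsilon\gamma_{\zeta_0})$ on $D$, and $f_*:=\varepsilon\gamma_{\zeta_0}$ outside $D$. This function is uniformly bounded and equals $f$ on $U_3$. Locally it is a solution or a minimum of two solutions. Hence $\mu:=-\LL f_*/\pi$ is a {\em positive} measure, supported in $D\setminus U_3$. Testing against a fixed cutoff function shows that its mass is uniformly bounded. By Lemma \ref{lem:barrier} (ii), $f=\int\gamma_a\,d\mu$ on $U_3$. Lemma \ref{lem:sampling}, applied to $T\mu$, therefore gives a cut $P'=O+\ba$, with $\ba$ outside $rU_3$, such that
\[
\Big\|\int_{U_2}\big|Z(O,P';r\zeta)-\bar Z(O,P;r\zeta)\big|\,d\zeta\Big\|_4\le C\sqrt T .
\]
The pair $P',P$ is regular on $rU_2$. Combining the last estimate with Proposition \ref{prop:apriori}, Lemma \ref{lem:cuts} (ii) and subharmonicity, we get
\begin{equation}\label{eq:close}
\Big\|\sup_{rU_1}d(P',P)\Big\|_4\le C\sqrt T .
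\end{equation}

Apply Proposition \ref{prop:rigidity} to this pair with $U=U_1$ and $A=K\sqrt T$. Every solution of $\LL u=0$ on $U_1$ satisfies $\int u\,\LL\varphi=0$. Hence $|\nu(P',P;\varphi)|\le C\eta K\sqrt T$ with probability at least $1-CK^{-4}-o(1)$, where $C$ does not depend on $K$ or $\eta$. Choosing first $K$ large and then $\eta$ small shows that $T^{-1/2}\nu(P',P;\varphi)\to0$ in probability. By \eqref{eq:close} this variable is bounded in $L^4$, so it tends to zero in $L^2$.

It remains to consider $\nu(O,P';\varphi)$. By Lemma \ref{lem:cuts} (i), the conditional mean of $Z(O,P';r\zeta)$ given $\mathcal F_-$ is $\sum_{a\in\ba}\gamma_a(r\zeta)$. This function is annihilated by $\LL$ on $U_1$. Thus $\E[\nu(O,P';\varphi)\,|\,\mathcal F_-]=0$.

(ii) Apply the same construction to $-f$, and take $P'=O-\ba$. In the last step replace $Z$ by $Z^*$, which costs $O(1)$ by Lemma \ref{lem:cuts} (ii). Then use that $Z^*(P',O;r\zeta)$ is independent of $\mathcal F_+$.
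\end{proof}

\begin{Prop}\label{prop:transport}
For bounded intervals $I,J$, times $s'\ge s$ and $\varphi\in C_c^\infty(\HH)$,
\[
T^{-1}\Cov\big(\nu(I,s';\varphi),q(J,s)\big)\to\int_\HH\varphi(\zeta)\kappa(\zeta)\,\big|I\cap\big(J+v(\zeta)(s'-s)\big)\big|\,d\zeta .
\]
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
Assume first that $|v(\zeta)(s'-s)-w|<\delta$ on $\supp\varphi$, for some $w\in\R$ and $\delta>0$. Let $x_1<x_2$ be the endpoints of $I$, and let $P_i$ be the cut at $(x_i,s')$. We call the points $x_i-w$ the {\em feet} of $I$.

Suppose that $J$ is at distance at least $2\delta$ from both feet. Choose $z_i$ strictly between $J$ and the $\delta$-neighborhood of $x_i-w$, and let $O_i$ be the cut at $(z_i,s)$. For large $T$, the variable $q(J,s)$ depends only on spins on one side of $O_i$. Proposition \ref{prop:locality} applies to $O_i,P_i$ with precisely that side. By \eqref{eq:qbound}, we get $\Cov(\nu(O_i,P_i;\varphi),q(J,s))=o(T)$. Additivity now gives
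\[
\Cov\big(\nu(P_1,P_2;\varphi),q(J,s)\big)=\Cov\big(\nu(O_1,O_2;\varphi),q(J,s)\big)+o(T).
\]
If $J$ lies between the feet, the right hand side is $T|J|\int\varphi\kappa+o(T)$ by Lemma \ref{lem:static} (ii). Otherwise we may take $z_1=z_2$, and it is $o(T)$.

A general $J$ splits into at most three intervals of this kind and at most two intervals $J'$ of length at most $4\delta$. For each such $J'$, remove from $I$ the points at distance more than $2\delta$ from $J'+w$. By the previous paragraph, the removed intervals contribute $o(T)$ to the covariance with $q(J',s)$. What remains of $I$ has length at most $8\delta$. By Lemma \ref{lem:static} (i), \eqref{eq:qbound} and the Cauchy--Schwarz inequality, it contributes at most $C\delta\|\varphi\|_{L^2}T+o(T)$. Since $\kappa\in L^2$, the upper limit of the absolute difference between the two sides of the asserted formula is at most $C\delta\|\varphi\|_{L^2}$.

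For general $\varphi$, use a smooth partition of unity in $\re\zeta$. It gives $O(1/\delta)$ functions $\varphi_j$ of the above type, with $\sum\varphi_j=\varphi$ and $\sum\varphi_j^2\le\varphi^2$. The total error is at most $C\delta\sum_j\|\varphi_j\|_{L^2}\le C_\varphi\sqrt\delta$. Now let $\delta\to0$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Choose $s_0$ with $\supp F\subset\R\times(0,s_0)$. For finitely many disjoint bounded intervals $I_k$ and functions $\varphi_k\in C_c^\infty(\HH)$, put
\[
\Psi(x,\zeta):=\sum_k\mathbf 1_{I_k}(x)\varphi_k(\zeta),\qquad
Y:=T^{-1/2}\sum_k\nu(I_k,s_0;\varphi_k).
\]
By Lemma \ref{lem:static} (i), $\Var Y\to\frac{8\pi}3\|\Psi\|^2_{L^2(\R\times\HH)}$. Next, write
\[
X_T(q_\ell;F)=\int_0^{s_0}\Big(T^{-1/2}\int F(x/T,s)\,q_\ell(x,Ts)\,dx\Big)ds .
\]
For fixed $s$, approximate $F(\cdot,s)$ in $L^2$ by step functions. Proposition \ref{prop:transport} and \eqref{eq:qbound} then give the limit of the covariance of $Y$ with the expression in parentheses. This covariance is bounded uniformly in $s$. By dominated convergence,
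\[
\Cov\big(Y,X_T(q_\ell;F)\big)\to\iint\Psi(x,\zeta)\,\Xi(x,\zeta)\,dx\,d\zeta,
\]
where
\[
\Xi(x,\zeta):=\kappa(\zeta)\int F\big(x-v(\zeta)(s_0-s),s\big)\,ds .
\]
The functions $\Psi$ are dense in $L^2(\R\times\HH)$. Hence the Cauchy--Schwarz inequality yields
\[
\liminf\Var X_T(q_\ell;F)\ge\frac3{8\pi}\|\Xi\|_{L^2(\R\times\HH)}^2 .
\]
After a translation in $x$ and the substitution $v=4\tau\re\zeta$, this is \eqref{eq:main}.

If the right hand side of \eqref{eq:main} vanishes, then $\int F(x+vs,s)\,ds=0$ for all $x$ and $v$. Thus $\widehat F(k,-kv)=0$ for all $k$ and $v$, and so $F=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:main}]
(i) All moments of $m_\ell(x,s)$ are bounded uniformly in $\ell$, $x$ and $s$. So the covariance of $q_\ell$ converges pointwise and boundedly to that of $q$. For fixed $T$ it follows that $\Var X_T(q_\ell;F)\to\Var X_T(q;F)$ along the given sequence. Since \eqref{eq:main} is a joint lower limit, it passes to $q$. If $G\ne0$ has compact support, then $F=\prod_i(\p_s+v_i\p_x)G$ is not zero. Hence \eqref{eq:FM} fails.

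(ii) By Lemma \ref{lem:KPZ} below, the centered square of the field \eqref{eq:modes} satisfies \eqref{eq:FM}. This is incompatible with (i).
\end{proof}

\section{Appendix: Auxiliary results}

We first give the equal time computations.

\begin{proof}[Proof of Lemma \ref{lem:static}]
Take the word at the time in question. By Lemma \ref{lem:cuts} (iii), we may let it begin as far to the left as we wish. Let $n_k=n_k(\zeta)$ be the vector $n(\psi)$ just before the letter at site $k$, evaluated at $\lambda=r\zeta$. Let $z_k$ be the centered increment of $\log|\psi|$ at that letter. Thus $z_k$ is independent of $e$ and of the earlier spins. Locally uniformly in $\zeta=\xi+iy$,
\begin{equation}\label{eq:increments}
\begin{aligned}
z_k&=ry\,S_k\cdot n_k+O(r^2),\\
n_{k+1}-n_k&=2ry\big(S_k-(S_k\cdot n_k)n_k\big)+2r\xi\,S_k\times n_k+O(r^2).
\end{aligned}
\end{equation}

(i) The variables $\int z_k\,\LL\varphi\,d\zeta$ are martingale differences. The variance of each is
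\begin{equation}\label{eq:onestep}
\frac{r^2}3\iint\LL\varphi(\zeta)\,\LL\varphi(\zeta')\,yy'\,\E\big[n_k(\zeta)\cdot n_k(\zeta')\big]\,d\zeta\,d\zeta'+O(r^3).
\end{equation}
To compute the expectation, let $\lambda=r\zeta$ and $\lambda'=r\zeta'$ be distinct. Put two new letters with parameters $\lambda,\lambda'$ at the left end of the word, and swap them rightwards up to site $k$. Their spins $V,V'$ are then independent and uniform. Let $A(\cdot):=L_{\lambda'}(V';\cdot)L_\lambda(V;\cdot)$, and let $A_0$ be the same product before the swaps. Both have rank one at $\lambda$ and at $\lambda'$. By \eqref{eq:swap}, at each of these two points the product of the original Lax matrices before site $k$ maps the range of $A_0$ to the range of $A$.

This product preserves the modulus of wedge products. By Lemma \ref{lem:cuts} (i), as the left end of the word recedes, the length of the image of any independent unit vector tends to infinity in probability. Hence the angle between $\psi$ and the range of $A$ tends to zero in probability, both at $\lambda$ and at $\lambda'$.

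The range of $A(\lambda')$ has $n=V'$. The range of $A(\lambda)$ is the image under $L_{\lambda'}(V';\lambda)$ of the line with $n=V$. With $G:=G_{\zeta'}(\zeta)$ and $z:=\coth G$, the expectation in \eqref{eq:onestep} therefore tends to
\[
\frac12\int_{-1}^1\frac{\sinh G+u\cosh G}{\cosh G+u\sinh G}\,du=z-(z^2-1)\operatorname{arcoth}z=:H(z).
\]
One has $H'=-4\gamma_{\zeta'}$, $(z^2-1)H''=2H$ and $y\p_yz=y/y'-z$. Consequently
\[
y^2\LL(yH)=y\Big((z^2-1)H''+2zH'+2\big(y/y'-z\big)H'-2H\Big)=\frac{2y^2}{y'}H' .
\]
Thus $\LL_\zeta(yy'H)=-8\gamma_{\zeta'}(\zeta)$. There is no point mass, because $H$ is $C^1$ in $\zeta$. By \eqref{eq:green},
\[
\LL_{\zeta'}\LL_\zeta(yy'H)=8\pi\,\delta(\zeta-\zeta').
\]
So \eqref{eq:onestep} equals $r^2\big(\frac{8\pi}3\|\varphi\|_{L^2}^2+o(1)\big)$. An interval $I$ corresponds to $T\ell|I|+O(1)$ sites, and (i) follows.

(ii) Consider one block of $\ell$ sites between the two cuts, with intensity $q_\ell$. For $i\le j$, the covariance of $z_k$ with $S_i^zS_j^z$ vanishes unless $k=j$, by independence. It also vanishes for $i=j=k$, because $n_k$ is uniform and independent of $S_k$, so that $z_k$ is independent of $S_k$.

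By rotation invariance and \eqref{eq:increments}, conditioning on $e$ and the spins before site $k$ gives
\[
\E[z_kS_k\,|\,\cdot\,]=\big(\tfrac13ry+O(r^2)\big)n_k,\qquad
\E[n_{k+1}\,|\,\cdot\,]=\big(1-\tfrac43r^2|\zeta|^2+O(r^3)\big)n_k ,
\]
with deterministic scalar factors. For the second formula we used $n_k\cdot n_{k+1}=1-\frac12|n_{k+1}-n_k|^2$. Moreover $\E[n^z_{i+1}S_i^z]=\frac49ry+O(r^2)$. Summing over $i<k$ in the block, and writing $p:=\frac43|\zeta|^2$, we obtain
\[
\Cov\big(Z(r\zeta),q_\ell\big)=\frac2\ell\sum_{i<k}\E[z_kS_k^zS_i^z]\ \to\ \frac8{27}\,y^2\,b(p),
\]
locally uniformly in $\zeta$, where
\[
b(p):=\int_0^1(1-u)e^{-pu}\,du=\frac{p-1+e^{-p}}{p^2}.
\]
Finally,
\[
\LL\big(y^2b(p)\big)=\tfrac{16}3y^2\big(3b'+pb''\big),\qquad 3b'+pb''=-\frac{1-(1+p)e^{-p}}{p^2}.
\]
Hence $\LL\big(\frac8{27}y^2b\big)=\kappa$. Integration against $\LL\varphi$ and over $x\in TJ$ proves (ii).
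\end{proof}

The last lemma uses three published facts about \eqref{eq:KPZ}.
\begin{itemize}
\item[(K1)] The process $z\mapsto\mathcal D(z,0;x,s)$ has the law of $z\mapsto s^{1/3}\mathcal D(s^{-2/3}(z-x),0;0,1)$ \cite{DOV}.
\item[(K2)] The variable $\sup_z|\mathcal D(z,0;0,1)+z^2|/(1+|z|)$ has finite moments of all orders. This is a weak form of \cite[Corollary 10.7]{DOV}.
\item[(K3)] The field $u(x,s):=\h(x+1,s)-\h(x,s)$ is continuous and stationary in $(x,s)$. This expresses the invariance of Brownian motion \cite{MQR,NQR}.
\end{itemize}

\begin{Lem}\label{lem:KPZ}
The centered square of the field \eqref{eq:modes} satisfies \eqref{eq:FM} with the velocities $v_1,\dots,v_n$.
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:KPZ}]
By (K1), (K2) and Brownian scaling, the distance from $x$ to a maximizer in \eqref{eq:KPZ} has $L^p$ norm at most $C_ps^{2/3}$, for every $p$. Resample the increments of $B$ on $[0,1]$, and let $\tilde u$ be the resulting field. It has the law of $u$ and is independent of $u(0,0)$. We have $\tilde u(x,s)=u(x,s)$ whenever the four maximizers involved lie on the same side of $[0,1]$. For $|x|\ge4(1+s)^{3/4}$, this fails with probability $O(|x|^{-N})$ for every $N$. Since $u$ has Gaussian marginals, the covariances of $u$ and of $u^2$ are $O(|x|^{-2})$ in this region.

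Expand the square of \eqref{eq:modes} into products of two modes. Each centered product $f$ is a stationary field. After a substitution $x\mapsto x+v_is$, its covariance $\Gamma$ is bounded and continuous, and it satisfies
\begin{equation}\label{eq:cluster}
|\Gamma(x,s)|\le C|x|^{-2}\qquad\text{for }|x|\ge C(1+|s|)^{3/4}.
\end{equation}
Here we use that, for a product of two different modes, $\Gamma$ is the product of their covariances. The substitution turns $\p_s+v_i\p_x$ into $\p_s$. So it suffices to prove that $\Var X_T(f;F)\to0$ when $F=\p_sG$.

Let $c_k(s):=\int e^{ikx}\Gamma(x,s)\,dx$. For each $k$ this is a continuous positive definite function of $s$. Hence $|c_k(s)|\le c_k(0)\le C$. Denoting by $\widehat F$ the Fourier transform in $x$, we have
\[
\Var X_T(f;F)=\frac1{2\pi}\iiint\widehat F(k,s)\,\overline{\widehat F(k,s')}\;c_{k/T}\big(T(s-s')\big)\,ds\,ds'\,dk .
\]
By \eqref{eq:cluster}, for bounded $s$ the function $k\mapsto c_k(Ts)$ is uniformly within $o(1)$ of a bounded function with spectrum in $|x|\le CT^{3/4}$. Bernstein's inequality then gives $c_{k/T}(Ts)-c_0(Ts)\to0$. So we may replace $c_{k/T}$ by $c_0$ in the last integral.

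Write $c_0(s)=\int e^{i\omega s}\,d\mu(\omega)$ with a finite positive measure $\mu$. The integral becomes
\[
\frac1{2\pi}\iint\Big|\int\widehat F(k,s)\,e^{i\omega Ts}\,ds\Big|^2d\mu(\omega)\,dk .
\]
For $\omega\ne0$ the inner integral tends to zero. For $\omega=0$ it vanishes, because $F=\p_sG$. Dominated convergence completes the proof.
\end{proof}

\end{document}
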